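\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tmix}{t_{\textup{mix}}}
\newcommand{\trel}{t_{\textup{rel}}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\textup{TV}}}

\title{An elementary proof that cutoff on trees is rare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gantert, Nestoridi and Schmid showed that the simple random walk has no cutoff on truncated supercritical Galton--Watson trees, on Galton--Watson trees of a given size, and on truncated spherically symmetric trees. We give a short proof which handles all three families by comparing the same two sums of subtree sizes. It needs no Hardy inequality, no theory of birth-and-death chains and no scaling limit of trees.
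\end{abstract}

\noindent\textbf{Keywords:} Random walk, mixing times, cutoff phenomenon, Galton--Watson trees\\
\textbf{MSC 2020:} 60J27, 60J80, 60K37

\section{Introduction and main results}\label{sec:Intro}

The simple random walk on a sequence of trees can converge to equilibrium abruptly, as Peres and Sousi showed by an example \cite{PS:Tree}. On the most familiar families of trees, however, this cutoff phenomenon does not occur. The purpose of this note is to give an elementary proof of the following result of Gantert, Nestoridi and Schmid \cite[Theorem 1.1]{GNS}. Throughout, Galton--Watson trees have an offspring distribution $\mu$ with mean $m\geq 1$ and variance $\sigma^2<\infty$.

\begin{theorem}\label{thm:Main}
In each of the following cases, the simple random walk on $(G_n)$ (almost surely) has no cutoff.
\begin{itemize}
\item $G_n$ consists of the generations $0,\dots,n$ of a Galton--Watson tree with $m>1$ which is conditioned to survive.
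\item $G_n$ is a Galton--Watson tree conditioned to have $n$ sites. The joint law of the trees is arbitrary, and $n$ runs through the sizes which have positive probability.
\item $G_n$ consists of the generations $0,\dots,n$ of an infinite, locally finite, spherically symmetric tree.
\end{itemize}
\end{theorem}

In \cite{GNS}, the offspring distribution is aperiodic in the second case and the degrees are bounded in the third. We will not need these assumptions.

Let us recall the relevant definitions, see \cite{LP} for background. Let $G=(V,E,o)$ be a rooted tree with $2\leq N<\infty$ sites. As in \cite{GNS}, the \textbf{simple random walk} $(\eta_t)_{t\geq0}$ runs in continuous time and crosses each edge at rate $1$. Its transition probabilities $p_t(x,y)$ are symmetric, and its equilibrium $\pi$ is uniform. For $\varepsilon\in(0,1)$, the \textbf{mixing time} is
\[
\tmix(\varepsilon):=\inf\Big\{t\geq 0\colon \max_{x\in V}\TV{p_t(x,\cdot)-\pi}\leq\varepsilon\Big\},
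\]
where $\TV{\nu}:=\frac12\sum_y|\nu(y)|$. The walk on a sequence $(G_n)$ has \textbf{cutoff} if the mixing times satisfy $\tmix^n(1-\varepsilon)/\tmix^n(\varepsilon)\to1$ for every $\varepsilon\in(0,1)$.

Cutoff forces the mixing time to be of larger order than the relaxation time, and Basu, Hermon and Peres proved the converse for trees \cite{BHP}. Only the first, elementary, implication matters for Theorem \ref{thm:Main}. In \cite{GNS}, the mixing time is bounded through general results on hitting times, and the relaxation time is bounded by a different method for each family. Supercritical trees rely on a theorem of Jonasson \cite{Jo}. Trees of a given size rely on a Hardy inequality, a change of the root, and Aldous' convergence to the continuum random tree (CRT) \cite{A:CRT}. Spherically symmetric trees rely on lifted eigenfunctions and on estimates of Chen and Saloff-Coste for birth-and-death chains \cite{CS}.

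The closest later work is by Chiclana and Peres \cite{CP}, who excluded cutoff for the lazy walk on arbitrary finite spherically symmetric trees. They use an expected hitting time as a test function for the spectral gap, an idea which they trace to Aldous and Brown \cite{AB}. We borrow this idea and apply it to all branches at a central vertex simultaneously. The result is an explicit bound which holds for every tree, does not depend on the root, and is easy to estimate for random trees.

To state it, we follow the notation of \cite{GNS}. Let $\ell(v)$ be the set of edges between $o$ and $v$, and $|v|:=|\ell(v)|$. Let $T_v$ consist of $v$ and its descendants. If $e$ joins $v$ to its parent, we write $T_e:=T_v$ and $|e|:=|v|$. Deleting $e$ splits $G$ into two parts, and the smaller one has
\[
s_e:=\min\{|T_e|,\,N-|T_e|\}
\]
sites. We define
\begin{equation}\label{eq:HS}
H:=\max_{v\in V}\sum_{e\in\ell(v)}|T_e|,\qquad S:=\frac1N\sum_{e\in E}s_e^2\,,
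\end{equation}
and write $H_n$ and $S_n$ for these quantities in $G_n$.

\begin{theorem}\label{thm:Criterion}
If $\liminf_{n\to\infty}H_n/S_n<\infty$, then the simple random walk on $(G_n)$ has no cutoff.
\end{theorem}

Besides textbook facts on finite Markov chains and martingales, the proof of Theorem \ref{thm:Main} uses only the Otter--Dwass formula and the local limit theorem for sums of i.i.d.\ integers. Both are stated in Section \ref{sec:Size}.

\subsection{Outline of the paper}

Sections \ref{sec:Relax} and \ref{sec:Mix} bound the relaxation time from below by $S/2$ and the mixing time from above by $16H$. Theorem \ref{thm:Criterion} is deduced in Section \ref{sec:Criterion}, and from then on the walk plays no further role. In Section \ref{sec:Families}, we compare $H_n$ with $S_n$ for the three families, which proves Theorem \ref{thm:Main}. We also recover the extension in \cite{GNS} to all trees converging to the CRT. We close with a question.

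\section{A lower bound on the relaxation time}\label{sec:Relax}

The walk has the generator $\cL f(x)=\sum_{y\sim x}(f(y)-f(x))$. Let $\lambda$ be the smallest positive eigenvalue of $-\cL$, and let $\trel:=1/\lambda$ be the \textbf{relaxation time}. By the variational characterization of $\lambda$, every $f\colon V\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:Poincare}
\sum_{v}f(v)^2-\frac1N\Big(\sum_v f(v)\Big)^2\leq\trel\sum_{\{x,y\}\in E}\big(f(x)-f(y)\big)^2 .
\end{equation}
Both of our estimates on the walk come from the function
\begin{equation}\label{eq:h}
h(v):=\sum_{e\in\ell(v)}|T_e|\,.
\end{equation}

\begin{proposition}\label{pro:Relax}
For every tree, $\trel\geq S/2$.
\end{proposition}

\begin{proof}
Neither side depends on the root, so let $o$ minimize the sum of the distances to all sites. Every component $B$ of $G\setminus\{o\}$ then has at most $N/2$ sites, as otherwise a step into $B$ would decrease this sum. Hence $|T_e|=s_e$ for all $e$, and $\sum_v h(v)=\sum_e|T_e|^2=NS$.

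Apply \eqref{eq:Poincare} to $f=h\ind_B$. By Cauchy--Schwarz, $(\sum_v f(v))^2\leq\frac N2\sum_v f(v)^2$, and so
\[
\frac12\sum_{v\in B}h(v)^2\leq\trel\sum_{e\colon T_e\subseteq B}s_e^2\,.
\]
Summing over $B$ gives $\frac12\sum_v h(v)^2\leq\trel\, NS$. On the other hand, Cauchy--Schwarz yields $\sum_v h(v)^2\geq\frac1N(\sum_v h(v))^2=NS^2$.
\end{proof}

\section{An upper bound on the mixing time}\label{sec:Mix}

The root is now arbitrary again. Up to the constant, the next bound is Proposition 3.1 of \cite{GNS}, see also \cite[Lemma 9.3]{PS:Hit}. We prove it directly, by adapting the argument with return probabilities from \cite[Chapter 10]{LP}.

\begin{proposition}\label{pro:Mix}
For every rooted tree, $\tmix(1/4)\leq16H$.
\end{proposition}

\begin{proof}
The subtrees of the children of $v$ contain $|T_v|-1$ sites in total. Therefore $\cL h(v)=-1$ for $v\neq o$, and $\cL h(o)=N-1$. Moreover, $0\leq h\leq H$ and $h(o)=0$. We use the martingale $h(\eta_t)-\int_0^t\cL h(\eta_u)\,du$ twice.

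First, stop it at the hitting time $\tau$ of $o$. This gives $\E_x[\min\{\tau,t\}]\leq h(x)$, and hence $\P_x(\tau>t)\leq H/t$ for all $x\in V$ and $t>0$. Second, start it from $o$ to get
\[
\int_0^{2t}\big(Np_u(o,o)-1\big)\,du=\E_o[h(\eta_{2t})]\leq H .
\]
By the spectral theorem, the integrand is non-increasing in $u$. Together with Cauchy--Schwarz and the symmetry of $p_t$, this shows
\[
4\TV{p_t(o,\cdot)-\pi}^2\leq N\sum_y\Big(p_t(o,y)-\frac1N\Big)^2=Np_{2t}(o,o)-1\leq\frac{H}{2t}\,.
\]
The strong Markov property at $\tau$ now yields
\[
\TV{p_{2t}(x,\cdot)-\pi}\leq\P_x(\tau>t)+\sup_{u\geq t}\TV{p_u(o,\cdot)-\pi}\leq\frac Ht+\sqrt{\frac{H}{8t}}\,,
\]
and the right-hand side equals $1/4$ for $t=8H$.
\end{proof}

\section{Proof of the criterion}\label{sec:Criterion}

What remains is the standard argument of \cite[Proposition 18.4]{LP}.

\begin{proof}[Proof of Theorem \ref{thm:Criterion}]
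Take $\phi$ with $\cL\phi=-\lambda\phi$ and $\max|\phi|=\phi(x)=1$ for some $x\in V$. Since $\sum_y\phi(y)=0$,
\[
e^{-\lambda t}=\sum_y\big(p_t(x,y)-\pi(y)\big)\phi(y)\leq2\TV{p_t(x,\cdot)-\pi}\,.
\]
Thus $\tmix(\varepsilon)\geq\trel\log\frac1{2\varepsilon}$ for $\varepsilon<1/2$. As $\tmix(1-\varepsilon)\leq\tmix(1/4)$, Propositions \ref{pro:Relax} and \ref{pro:Mix} give
\[
\frac{\tmix^n(1-\varepsilon)}{\tmix^n(\varepsilon)}\leq\frac{32}{\log\frac1{2\varepsilon}}\cdot\frac{H_n}{S_n}\,.
\]
For small $\varepsilon$, the right-hand side has a limit inferior less than $1$.
\end{proof}

\section{Absence of cutoff for the three families}\label{sec:Families}

Theorem \ref{thm:Main} follows from Theorem \ref{thm:Criterion} and Propositions \ref{pro:Spherical}, \ref{pro:Super} and \ref{pro:Size} below. We write $\bP$ and $\bE$ for probability and expectation with respect to the random trees.

\subsection{Spherically symmetric trees}

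A rooted tree is \textbf{spherically symmetric} if the degree of $v$ depends only on $|v|$. As in \cite{CP}, we exploit that the generations grow while the subtrees shrink.

\begin{proposition}\label{pro:Spherical}
The truncations $(G_n)$ of an infinite, locally finite, spherically symmetric tree satisfy $\limsup_n H_n/S_n<\infty$.
\end{proposition}

\begin{proof}
If the tree is a ray, then $H_n$ and $S_n$ are both of order $n^2$. Otherwise, let $z_k$ be the size of generation $k$, and let $b$ be the first index with $z_b\geq2$. Every site has a child, so $(z_k)$ is non-decreasing. Fix $n\geq2b$, put $r:=\lceil n/2\rceil$, and let $a_1\geq\dots\geq a_n$ be the values of $|T_e|$ in $G_n$ for $|e|=1,\dots,n$.

If $|e|=k\geq b$, then $G_n$ contains a disjoint copy of $T_e$, so $s_e=a_k$. If $k\leq r$, then $z_ka_k\geq N/2$, because $z_ka_k=z_k+\dots+z_n\geq z_0+\dots+z_{k-1}$. Hence
\[
S_n\geq\frac1N\sum_{k=b}^rz_ka_k^2\geq\frac12\sum_{k=b}^ra_k\,.
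\]
For $k<b$, we have $a_k\leq N\leq2z_ba_b$. We conclude that
\[
H_n=\sum_{k=1}^na_k\leq2\sum_{k=1}^ra_k\leq4bz_b\sum_{k=b}^ra_k\leq8bz_b\,S_n\,.\qedhere
\]
\end{proof}

\subsection{Supercritical Galton--Watson trees}

Here a single edge suffices to bound $S_n$. For $H_n$, we dominate subtree sizes by the supremum of a martingale, as in \cite[Section 5.2]{GNS}.

\begin{proposition}\label{pro:Super}
Let $m>1$. Almost surely on the event of survival, the truncations $(G_n)$ of a Galton--Watson tree satisfy $\limsup_nH_n/S_n<\infty$.
\end{proposition}

\begin{proof}
We work with the unconditioned tree. Let $Z_j(v)$ count the descendants of $v$ in generation $|v|+j$, and set
\[
W_v:=\lim_{j\to\infty}\frac{Z_j(v)}{m^j},\qquad U_v:=\sup_{j\geq0}\frac{Z_j(v)}{m^j},\qquad M_k:=m^{-k}\max_{|v|=k}U_v\,,
\]
where $\max\emptyset:=0$. The martingale $Z_j(o)/m^j$ has variance at most $\sigma^2/(m^2-m)$. So the limits exist, $\bE W_o=1$, and $\bE U_o^2<\infty$ by Doob's inequality. Since $\bP(W_o=0)<1$ is a fixed point of the generating function of $\mu$, it is the extinction probability. Thus $W_o>0$ almost surely on survival.

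Bounding the maximum of the $U_v^2$ by their sum gives $\bE M_k^2\leq m^{-k}\,\bE U_o^2$. Hence $\sum_k\bE M_k<\infty$, and $\sum_kM_k<\infty$ almost surely. In $G_n$, we have $|T_v|\leq\frac m{m-1}m^{n-|v|}U_v$, and therefore
\[
N\leq\frac{m^{n+1}}{m-1}\,M_0\,,\qquad H_n\leq\frac{m^{n+1}}{m-1}\sum_{k\geq1}M_k\,.
\]

On survival, choose $k$ with $M_k<W_o$. Every term in $W_o=\sum_{|v|=k}m^{-k}W_v$ is at most $M_k$, so two distinct sites $u,w$ in generation $k$ have $W_u,W_w>0$. The edge $e$ from $u$ to its parent separates $T_u$ from $T_w$. Hence, for all large $n$,
\[
s_e\geq\min\{Z_{n-k}(u),Z_{n-k}(w)\}\geq\tfrac12m^{n-k}\min\{W_u,W_w\}\,.
\]
So $S_n\geq s_e^2/N$ is at least of order $m^n$, while $H_n$ is at most of this order.
\end{proof}

\subsection{Galton--Watson trees of a given size}\label{sec:Size}

Let $\mu(0)>0$, so that finite trees occur. We may assume $m=1$. Indeed, if $m>1$, there is a $\theta\in(0,1)$ for which the law proportional to $\theta^j\mu(j)$ has mean $1$. This law has finite variance. It leads to the same conditioned trees, since the weights of all trees with $n$ sites change by the same factor. Note that $\sigma^2>0$, because $m=1$ and $\mu(0)>0$.

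Let $\cT$ be the unconditioned ordered tree, and let $q_n:=\bP(|\cT|=n)$. We write $\bP_n$ and $\bE_n$ for conditioning on $|\cT|=n$. Positive constants $c,C$ depend only on $\mu$ and may change from line to line.

We use two classical facts on i.i.d.\ variables $\xi_i$ with law $\mu$. By the \textbf{Otter--Dwass formula} \cite{Dw}, the probability that $r$ independent copies of $\cT$ have $k$ sites in total is
\[
F(r,k)=\frac rk\,\bP(\xi_1+\dots+\xi_k=k-r)\,.
\]
By the \textbf{local limit theorem} \cite[Theorem VII.1]{Pe},
\[
\lim_{k\to\infty}\ \sup_{x\in d\mathbb{Z}}\Big|\sigma\sqrt{2\pi k}\;\bP(\xi_1+\dots+\xi_k=x)-d\,e^{-(x-k)^2/(2\sigma^2k)}\Big|=0\,,
\]
where $d:=\gcd\{j\colon\mu(j)>0\}$. Since $q_n=F(1,n)$ vanishes unless $d$ divides $n-1$, we obtain
\begin{equation}\label{eq:Dwass}
F(r,k)\leq Crk^{-3/2}\quad\text{for all }r\geq0,\ k\geq1,\qquad q_n\geq cn^{-3/2}\quad\text{whenever }q_n>0\,.
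\end{equation}

For a tree with $n$ sites and $\delta\in(0,1)$, consider
\[
D:=\sum_{e\in E}|T_e|=\sum_{v\in V}|v|\,,\qquad D_\delta:=\sum_{e\colon s_e\leq\delta n}|T_e|\,.
\]
Clearly $H\leq D$. Each edge with $s_e>\delta n$ satisfies $s_e^2/n\geq\delta^2|T_e|$, so
\begin{equation}\label{eq:Reduction}
S\geq\delta^2(D-D_\delta)\,.
\end{equation}
It is therefore enough to show that $D_\delta\leq D/2$ with high probability. This takes two first moment estimates. Related bounds on generation sizes and on subtree counts appear in Janson's papers \cite{J06,J16}.

\begin{lemma}\label{lem:Deep}
For $a\in(0,1)$ and $n\geq a^{-2}$, we have $\bP_n\big(D<\frac12an^{3/2}\big)\leq Ca^2$.
\end{lemma}

\begin{proof}
Let $Z_i$ be the size of generation $i$, and $Y_i:=Z_0+\dots+Z_{i-1}$. On the event $Y_i\leq n/2$, the conditional probability of $|\cT|=n$ given the generations up to $i$ is $F(Z_i,n-Y_i)\leq CZ_in^{-3/2}$. Dividing by $q_n$, we get
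\[
\bE_n\big[Z_i\ind_{\{Y_i\leq n/2\}}\big]\leq C\,\bE Z_i^2=C(1+\sigma^2i)\,.
\]
Put $j:=\lceil a\sqrt n\rceil\leq2a\sqrt n$. If $D<\frac12an^{3/2}$, then fewer than $n/2$ sites have $|v|\geq j$, that is, $Y_j>n/2$. In this case $\sum_{i<j}Z_i\ind_{\{Y_i\leq n/2\}}>n/2$, as this sum is the first of the $Y_i$ to exceed $n/2$. By Markov's inequality, this has probability at most $Cj^2/n\leq Ca^2$.
\end{proof}

\begin{lemma}\label{lem:Small}
For $\delta\in(0,1)$, we have $\bE_nD_\delta\leq C\sqrt\delta\,n^{3/2}$.
\end{lemma}

\begin{proof}
Consider a tree with $n$ sites and a marked edge $e$ with $|T_e|=k$. It arises in a unique way by grafting a tree with $k$ sites onto a marked leaf of a tree with $n-k+1$ sites. Its probability under $\bP$ is the product of the probabilities of these two trees, divided by $\mu(0)$. There are at most $n-k+1$ leaves to mark, so \eqref{eq:Dwass} gives, for $1\leq k<n$,
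\[
k\,\bE_n\big|\{e\colon|T_e|=k\}\big|\leq\frac{k\,q_k\,(n-k+1)\,q_{n-k+1}}{\mu(0)\,q_n}\leq\frac{Cn^{3/2}}{\sqrt{k(n-k)}}\leq\frac{Cn}{\sqrt{\min\{k,n-k\}}}\,.
\]
Now sum over all $k$ with $\min\{k,n-k\}\leq\delta n$.
\end{proof}

\begin{proposition}\label{pro:Size}
If $G_n$ has law $\bP_n$ for all $n$ with $q_n>0$, then $\liminf_nH_n/S_n<\infty$ almost surely, whatever the joint law of the trees.
\end{proposition}

\begin{proof}
Fix $a\in(0,1)$, and let $\delta:=a^4$ and $n\geq a^{-2}$. By the two lemmas and Markov's inequality, $D_\delta\leq\frac14an^{3/2}\leq\frac12D$ holds with probability at least $1-Ca$. On this event, \eqref{eq:Reduction} gives $S_n\geq\frac12a^8D\geq\frac12a^8H_n$. By Fatou's lemma,
\begin{equation}\label{eq:Fatou}
\bP\big(H_n/S_n\to\infty\big)\leq\liminf_{n\to\infty}\bP\big(H_n/S_n>2a^{-8}\big)\leq Ca\,.
\end{equation}
Let $a\to0$ to conclude.
\end{proof}

This completes the proof of Theorem \ref{thm:Main}.

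\subsection{Other trees converging to the CRT}

In \cite[Section 5.3]{GNS}, the second case of Theorem \ref{thm:Main} is derived from a statement on all trees which converge to the CRT. Although we did not need it, this statement also follows quickly from Theorem \ref{thm:Criterion}.

Let $G_n$ be a random rooted ordered tree with $n$ sites. Its \textbf{contour} $w_1,\dots,w_{2n-1}$ is the depth-first walk from the root, which traverses each edge twice. For $\kappa>0$, define $f_n\in\mathcal C([0,1])$ by $f_n(\frac i{2n}):=\kappa n^{-1/2}|w_i|$, by $f_n(0)=f_n(1)=0$, and by linear interpolation.

\begin{proposition}\label{pro:CRT}
If $f_n$ converges in distribution to the Brownian excursion, then almost surely $\liminf_nH_n/S_n<\infty$, and the walk on $(G_n)$ has no cutoff.
\end{proposition}

\begin{proof}
The excursion is continuous, vanishes at $0$ and is positive on $(0,1)$. So for suitable $K,a>0$ and $\delta\in(0,\frac14)$, it belongs to the open set
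\[
A:=\Big\{f\colon\ \max_{[0,1]}f<K,\quad\min_{[1/4,3/4]}f>2a,\quad\max_{[0,\delta]}f<a\Big\}
\]
with probability as close to $1$ as we wish. By the portmanteau theorem, the same holds for $f_n$ when $n$ is large.

Suppose that $f_n\in A$ and $n\geq1/\delta$. Then $H_n\leq n\max_v|v|\leq Kn^{3/2}/\kappa$. Among the sites $w_i$ with $n/2\leq i\leq3n/2$, let $u$ be the closest to the root. All of them lie in $T_u$, so $|T_u|\geq n/2$, and we have $|u|>2a\sqrt n/\kappa$. The first $\lfloor2\delta n\rfloor$ positions of the contour cover at least $\delta n$ sites, all at distance less than $a\sqrt n/\kappa$ from the root. Every $e\in\ell(u)$ with $|e|\geq a\sqrt n/\kappa$ separates these sites from $T_u$, and thus has $s_e\geq\delta n$. There are at least $a\sqrt n/\kappa$ such edges, so $S_n\geq a\delta^2n^{3/2}/\kappa$. Hence $H_n/S_n\leq K/(a\delta^2)$, and we finish as in \eqref{eq:Fatou}.
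\end{proof}

\section{An open question}

We used the finite variance of $\mu$ in Doob's inequality and in the local limit theorem, whereas Theorem \ref{thm:Criterion} holds for arbitrary trees.

\begin{question}
For which offspring distributions with infinite variance do Propositions \ref{pro:Super} and \ref{pro:Size} remain true?
\end{question}

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{A:CRT} D.~Aldous. The continuum random tree III. \emph{Ann. Probab.} 21:248--289, 1993.

\bibitem{AB} D.~Aldous and M.~Brown. Inequalities for rare events in time-reversible Markov chains I. In \emph{Stochastic Inequalities}, IMS Lecture Notes Monogr. Ser. 22, pages 1--16, 1992.

\bibitem{BHP} R.~Basu, J.~Hermon and Y.~Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45:1448--1487, 2017.

\bibitem{CS} G.-Y.~Chen and L.~Saloff-Coste. On the mixing time and spectral gap for birth and death chains. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 10:293--321, 2013.

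\bibitem{CP} R.~Chiclana and Y.~Peres. No cutoff in spherically symmetric trees. \emph{Electron. Commun. Probab.} 27, 2022. arXiv:2107.14111.

\bibitem{Dw} M.~Dwass. The total progeny in a branching process and a related random walk. \emph{J. Appl. Probab.} 6:682--686, 1969.

\bibitem{GNS} N.~Gantert, E.~Nestoridi and D.~Schmid. Cutoff on trees is rare. \emph{J. Theoret. Probab.} 37:1417--1444, 2024. Numbering as in arXiv:2012.11484.

\bibitem{J06} S.~Janson. Random cutting and records in deterministic and random trees. \emph{Random Structures Algorithms} 29:139--179, 2006.

\bibitem{J16} S.~Janson. Asymptotic normality of fringe subtrees and additive functionals in conditioned Galton--Watson trees. \emph{Random Structures Algorithms} 48:57--101, 2016.

\bibitem{Jo} J.~Jonasson. Mixing times for the interchange process. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 9:667--683, 2012.

\bibitem{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. Second edition, with contributions by E.~L.~Wilmer. American Mathematical Society, 2017.

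\bibitem{PS:Hit} Y.~Peres and P.~Sousi. Mixing times are hitting times of large sets. \emph{J. Theoret. Probab.} 28:488--519, 2015.

\bibitem{PS:Tree} Y.~Peres and P.~Sousi. Total variation cutoff in a tree. \emph{Ann. Fac. Sci. Toulouse Math.} 24:763--779, 2015.

\bibitem{Pe} V.~V.~Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.

\end{thebibliography}
\end{footnotesize}

\end{document}
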